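# Secure Beamforming for MIMO Information and Power Transfer: Global Solution and Tight Complexity Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter with $N$ antennas sends $d$ confidential streams to an information receiver while delivering power to an energy receiver that may eavesdrop. Shi et al. solved the associated secrecy rate maximization (SRM) problem globally for $d=1$ and for full-stream transmission over degraded channels. In all other cases they obtained Karush–Kuhn–Tucker (KKT) points. First, we give a global solution for all channels and all $d$, with or without artificial noise. It reaches accuracy $\varepsilon$ in time $N^{O(d^2)}$ times a polynomial in the input length and $\log(1/\varepsilon)$. Second, we prove that the exponent $d^2$ is optimal up to a constant factor under the exponential time hypothesis, and that the problem is strongly NP-hard when $d$ is part of the input. Finally, we show that degradedness cannot be relaxed in the full-stream case: one negative eigenvalue in the difference of the channel Gram matrices already makes the problem NP-hard.

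## I. Introduction

In simultaneous wireless information and power transfer, the receiver that harvests energy can also listen to the message. Shi, Xu, Wu, Song and Wang [1] studied MIMO beamforming for this situation under a power budget and an energy harvesting (EH) target. They found global solutions in two special cases. For the general case they proposed an inexact block coordinate descent method whose limit points are KKT points. It attained the global optimum in their experiments on the two special cases.

The problem without the EH constraint and without a limit on the number of streams is well understood. Its value has a minimax description [2], [3], which Loyka and Charalambous [4] turned into a globally convergent algorithm. Mukherjee et al. [5] showed that its KKT point is unique. Upper bounds on interference power and on per-antenna power can be included [6], [7].

Under an EH constraint, Banawan and Ulukus [8] determined the secrecy capacity, which in general requires a mean signal or artificial noise (AN). Liu et al. [9] obtained global solutions for single-antenna receivers. These results cover neither $1<d<N$ nor the non-degraded full-stream problem of [1].

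Hardness results for beamforming typically let the number of users grow [10], whereas here there are two receivers and two constraints. Related questions have been studied for optimization over orthonormal frames [11], [12] and for quadratic programs with one negative eigenvalue [13]. To our knowledge, the complexity of the problem of [1] has remained open.

This paper determines that complexity. Let $F$ be the difference of the two channel Gram matrices.

| Case | Guarantee in [1] | This paper |
|---|---|---|
| Fixed $d\ge2$ | KKT point | Global solution in polynomial time, with optimal exponent $\Theta(d^2)$ |
| Any $d$, fixed number of antennas at the information receiver | KKT point | Global solution in polynomial time |
| $d$ part of the input | KKT point | Strongly NP-hard, even if $F\succ0$ |
| $d=N$, no AN | Global solution if $F\succeq0$ | NP-hard if $F$ has one negative eigenvalue |

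Section II states the problem. Section III gives the global solution, and Section IV gives the lower bounds. Section V concludes, and the longer proofs are in the appendices.

*Notations:* $(\cdot)^H$ is the conjugate transpose, $|\cdot|$ the Euclidean norm, $\|\cdot\|$ the spectral norm, and $\mathbf 1$ the all-ones vector. Logarithms are natural. Symbols introduced in an appendix are local to it.

## II. System Model and Problem Formulation

Let $H_I\in\mathbb C^{N_I\times N}$ and $H_E\in\mathbb C^{N_E\times N}$ be the noise-normalized channels to the information receiver (IR) and the energy receiver (ER). Put
$$A=H_I^HH_I,\qquad B=H_E^HH_E,\qquad F=A-B,$$
$$R(X)=\log\det(I+AX)-\log\det(I+BX).$$
The channel is *degraded* if $F\succeq0$. We write $n_+$ for the number of positive eigenvalues of $F$, so $n_+\le N_I$.

Let $P_T$ be the power budget and $\bar P_E$ the normalized EH target, which is $P_E/(\zeta\sigma_E^2)$ in [1]. For $1\le d\le N$, the SRM problem is
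$$\max_{V\in\mathbb C^{N\times d}}R(VV^H)\quad\text{s.t.}\quad \operatorname{Tr}(VV^H)\le P_T,\quad \operatorname{Tr}(BVV^H)\ge\bar P_E. \tag{1}$$
With AN of covariance $Z$, it becomes
$$\begin{aligned}&\max_{V\in\mathbb C^{N\times d},\,Z\succeq0}\ R(VV^H+Z)-R(Z)\\ &\text{s.t.}\quad \operatorname{Tr}(VV^H+Z)\le P_T,\quad \operatorname{Tr}\big(B(VV^H+Z)\big)\ge\bar P_E.\end{aligned}\tag{2}$$

All data have rational real and imaginary parts, and $L$ is their total bit length. Instances are assumed feasible, and $R^*$ denotes the optimal value. To *solve* an instance to accuracy $\varepsilon$ is to return a feasible point of value at least $R^*-\varepsilon$ and a rational number within $\varepsilon$ of $R^*$. Our lower bounds apply even if only the number is required. All our hard instances satisfy $R^*>0$, the standing assumption of [1].

## III. Secure Beamforming Design: Global Solution to the General Case

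### A. Rank reduction

Without the EH constraint, $n_+$ streams suffice [14]. The next lemma shows that the constraint costs at most one more stream. It also bounds the rank of the AN.

**Lemma 3.1.** *Let $r=\min\{d,n_++1\}$. Problem (1) has an optimal solution with $\operatorname{Rank}V\le r$. Problem (2) has one with $\operatorname{Rank}V\le r$ and $\operatorname{Rank}Z\le r+1$.*

The proof, in Appendix A, adapts the perturbation argument for low-rank solutions of semidefinite programs [15].

### B. Global algorithm

After this reduction, the problem depends on the beamformer only through $O(r^2)$ quadratic forms. Systems with few quadratic forms are tractable, as Barvinok [16] first showed. We use the following theorem.

**Theorem (Grigoriev and Pasechnik [17, Thm. 1.2]).** *Let $Q:\mathbb R^n\to\mathbb R^k$ have integer polynomial components of degree at most two, and let $p$ be an integer polynomial of degree at most $D$ in $k$ variables. One can decide whether $p(Q(x))=0$ has a real solution, and if so compute one in real algebraic form, with $(Dn)^{O(k)}$ arithmetic operations. The integers involved have at most $(Dn)^{O(k)}$ times the bit length of the input.*

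**Proposition 3.1.** *For arbitrary channels, problems (1) and (2) can be solved to accuracy $\varepsilon$ in*
$$N^{O(r^2)}\operatorname{poly}\big(L,\log(1/\varepsilon)\big)$$
*bit operations, where $r=\min\{d,n_++1\}$. In particular, both are solvable in polynomial time whenever $\min\{d,N_I\}$ is bounded.*

*Proof.* By Lemma 3.1, we may take $V\in\mathbb C^{N\times r}$. For rational $\vartheta>0$, problem (1) has $R^*\ge\log\vartheta$ exactly when the following system is solvable with real $z_1,z_2,z_3$:
$$\begin{gathered}\det(I+V^HAV)-\vartheta\det(I+V^HBV)=z_1^2,\\ P_T-\operatorname{Tr}(V^HV)=z_2^2,\qquad \operatorname{Tr}(V^HBV)-\bar P_E=z_3^2.\end{gathered}\tag{3}$$

Let $Q$ list the $2r^2$ real coordinates of $V^HAV$ and $V^HBV$, together with $\operatorname{Tr}(V^HV)$ and the three $z_i^2$. The sum of the squared residuals of (3) is a polynomial of degree at most $2r$ in these $2r^2+4$ quantities. After clearing denominators, the theorem applies with $n=2Nr+3$.

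Now bisect on $\vartheta$ between $(1+P_T\operatorname{Tr}B)^{-r}$ and $(1+P_T\operatorname{Tr}A)^{r}$. After $\operatorname{poly}(L,\log(1/\varepsilon))$ steps, the endpoints have ratio at most $1+\varepsilon$. Return a solution for the lower endpoint.

For (2), write $Z=V_EV_E^H$ with $r+1$ columns and put $\tilde V=[V,V_E]$. Use $\tilde V$ in the last two equations of (3), and replace the first by
$$\det(I+\tilde V^HA\tilde V)\det(I+V_E^HBV_E)-\vartheta\det(I+\tilde V^HB\tilde V)\det(I+V_E^HAV_E)=z_1^2 .$$
There are again $O(r^2)$ quadratic forms, and the degree is $O(r)$. ∎

## IV. Secure Beamforming Design: Limits of Global Solution

### A. Reformulation at low power

Both lower bounds use channels for which the constraints fix the first-order term of the rate. The optimum is then decided by a quadratic function.

**Lemma 4.1.** *Let $M,C,G$ be Hermitian $N\times N$ matrices with $C\pm M/2\succeq I/2$, let $P\ge1$, and let $e\in\mathbb R$. Let $\Lambda\ge2$ bound $N,P,|e|,\|M\|,\|C\|$ and $\|G\|$. Define*
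$$J(Y)=\operatorname{Tr}(GY)-\operatorname{Tr}(MYCY).$$
*Let $0<t\le\Lambda^{-c_0}$, where $c_0$ is a large absolute constant. Put $P_T=tP$, and take any channels with*
$$\|A-(C+M/2+tG)\|\le t^2,\qquad \|B-(C-M/2)\|\le t^2. \tag{4}$$
*The following hold, where $O(\cdot)$ hides factors $\Lambda^{O(1)}$.*

1. *If $M=I$ and $\bar P_E=0$, then both (1) and (2) have $R^*=tP+t^2J^*+O(t^3)$, where*
$$J^*=\max\{J(Y):Y\succeq0,\ \operatorname{Tr}Y=P,\ \operatorname{Rank}Y\le d\}.$$
2. *Suppose $C=I$, $d=N$ and $\bar P_E=t(P-e/2)-t^3P$. Put*
$$\mathcal Y(\iota)=\{Y\succeq0:\operatorname{Tr}Y=P,\ |\operatorname{Tr}(MY)-e|\le\iota\},$$
*and assume $\mathcal Y(0)\ne\emptyset$. Then, for some $\iota=O(t)$, problem (1) satisfies*
$$\max_{\mathcal Y(0)}J-O(t)\ \le\ \frac{R^*-te}{t^2}\ \le\ \max_{\mathcal Y(\iota)}J+O(t).$$

The proof is in Appendix B. The two target matrices in (4) are positive definite and well conditioned. Rounding their Cholesky factors therefore gives, in polynomial time, square channels satisfying (4) whose numerators and denominators are at most $(\Lambda/t)^{O(1)}$.

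### B. Multi-stream case

The $d$ eigenvectors of a transmit covariance matrix satisfy about $d^2/2$ orthogonality relations. The next lemma makes almost every one of these relations carry an arbitrary quadratic equation.

**Lemma 4.2.** *Let $Q_1,\dots,Q_m\in\mathbb C^{n\times n}$ have norm at most $1$. Let $d\ge5$ satisfy $d(d-3)/2\ge m$. Let $0<\delta\le1$ and $0<\lambda\le\delta d^{-c_1}$, where $c_1$ is a large absolute constant. There are explicit matrices $C\succeq I$ and $G$, of size $N=d(n+1)$ and norm $d^{O(1)}$, and an explicit number $J_0$ with the following properties for $M=I$ and $P=(d+1)/4$.*

1. *If a unit vector $w$ satisfies $w^HQ_lw=0$ for all $l$, then $J^*\ge J_0$.*
2. *If $J^*\ge J_0-\lambda^6$, then some unit vector $w$ satisfies $|w^HQ_lw|<\delta$ for all $l$.*

The proof is in Appendix C. Recall that the exponential time hypothesis (ETH) asserts that, for some $s>0$, 3-SAT on $\nu$ variables cannot be decided in time $O(2^{s\nu})$ [18].

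**Proposition 4.1.** *Restrict problem (1), or problem (2), to instances with $F\succ0$ and $\bar P_E=0$.*

1. *The problem is strongly NP-hard. It remains NP-hard when $1/\varepsilon$ and all numerators and denominators are bounded by a polynomial in $N$.*
2. *Under ETH, there are constants $c>0$ and $d_0$ such that, for each fixed $d\ge d_0$, no algorithm solves it in time $O\big((L+\log(1/\varepsilon))^{cd^2}\big)$.*

The proof is in Appendix D. Proposition 3.1 gives running time $(L+\log(1/\varepsilon))^{O(d^2)}$, so the two exponents agree up to a constant factor. Since $\bar P_E=0$, the result also applies to the ordinary MIMO wiretap channel with a prescribed number of streams.

### C. Full-stream case

For $d=N$ there is no rank constraint. Problem (1) is then convex if $F\succeq0$ [1], and it has a global algorithm for every $F$ if $\bar P_E=0$ [4]. The smallest departure from both conditions is already hard.

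**Proposition 4.2.** *Problem (1) with $d=N$ is NP-hard, even on instances in which $R^*>0$ and $F$ has one negative and $N-1$ positive eigenvalues. Unless P = NP, these instances cannot be solved in time $\operatorname{poly}(L,\log(1/\varepsilon))$.*

The proof is in Appendix E. The EH constraint forces one beam onto which the ER has the stronger channel. That beam interacts with the other streams, and the interaction can encode the independence number of a graph.

## V. Conclusions

The SRM problem can be solved globally in polynomial time for every fixed number of streams, with or without AN, and the exponent $\Theta(d^2)$ is optimal under ETH. Unless P = NP, no polynomial-time method is globally optimal for all $d$, or even for all full-stream instances without AN.

The algorithm of Section III is symbolic, and we do not claim that it is practical. The lower bounds are worst-case statements at low power. They require inverse polynomial accuracy in Proposition 4.1(1) and exponentially small accuracy in Proposition 4.2. We have not determined whether the full-stream problem is strongly NP-hard, or how well either problem can be approximated within a constant factor.

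## Appendix A: The Proof of Lemma 3.1

We use the following known fact [3], [1, Sec. III-B]: if $A'\succeq B'\succeq0$, then $\log\det(I+A'X)-\log\det(I+B'X)$ is concave on $X\succeq0$.

We also use one perturbation step twice. Let $V_0$ have two linearly independent columns. Hermitian $2\times2$ matrices form a real space of dimension four, so there is a Hermitian $\Delta\ne0$ with
$$\operatorname{Tr}(V_0\Delta V_0^H)=\operatorname{Tr}(BV_0\Delta V_0^H)=0 .$$
The first equation makes $\Delta$ indefinite. Hence the matrices $T=I+\tau\Delta\succeq0$ form a compact segment with singular endpoints. Replacing $V_0V_0^H$ by $V_0TV_0^H$ preserves both constraints. If the objective is convex in $T\succeq0$, one endpoint lowers the rank without lowering the objective.

*In the first step*, we bound the rank of $V$. Problem (1) is treated by keeping $Z=0$. For $S\succeq0$, define the Hermitian matrices $A_S=(I+AS)^{-1}A$ and $B_S=B(I+SB)^{-1}$. Then
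$$A_S-B_S=(I+AS)^{-1}F(I+SB)^{-1}.$$
The rank of this matrix stays constant as $S$ is scaled to zero. By continuity, it has exactly $n_+$ positive eigenvalues.

Take an optimal solution, write it with $V$ of full column rank, and put $S=VV^H+Z$. Suppose $V$ has at least $n_++2$ columns. After a unitary rotation of the columns, two of them form a matrix $V_0$ with $V_0^H(A_S-B_S)V_0\preceq0$.

Put $S_1=S-V_0V_0^H$, $\hat A=V_0^HA_{S_1}V_0$ and $\hat B=V_0^HB_{S_1}V_0$. The matrix inversion lemma gives $V_0^HA_SV_0=I-(I+\hat A)^{-1}$, and likewise for $B$. Thus $\hat A\preceq\hat B$, and
$$R(S_1+V_0TV_0^H)=R(S_1)+\log\det(I+\hat AT)-\log\det(I+\hat BT)$$
is convex in $T$. The perturbation step lowers the rank of $V$. Repeating it gives $\operatorname{Rank}V\le r$.

*In the second step*, fix this $V$ and write $Z=V_EV_E^H$ with $V_E$ of full column rank. Suppose $V_E$ has at least $r+2$ columns. Put
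$$U=(I+H_EZH_E^H)^{-1}H_EV,$$
which has rank at most $r$. After a rotation, two columns of $V_E$ form a matrix $V_0$ with $V_0^HH_E^HU=0$.

Replacing $V_0V_0^H$ by $V_0TV_0^H$ preserves the equation $(I+H_EZH_E^H)U=H_EV$. It therefore preserves the ER's rate $\log\det(I+V^HH_E^HU)$. Up to a constant, the IR's rate equals
$$\log\det(I+A_{VV^H}Z)-\log\det(I+AZ).$$
This is convex in $Z$ because $A_{VV^H}\preceq A$. The perturbation step lowers the rank of $Z$, and repeating it completes the proof. ∎

## Appendix B: The Proof of Lemma 4.1

Apply $|\log(1+x)-x+x^2/2|\le x^3/3$, valid for $x\ge0$, to the eigenvalues of $tAY$ and $tBY$. For $Y\succeq0$ with $\operatorname{Tr}Y\le P$, condition (4) gives
$$R(tY)=t\operatorname{Tr}(MY)+t^2J(Y)+O(t^3). \tag{5}$$
The function $J$ is $\Lambda^{O(1)}$-Lipschitz on this set.

*Part 1.* The lower bound follows from (5) with $Z=0$. Let $(tY,tY')$ be optimal signal and AN covariances, with $Y'=0$ for problem (1). Then
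$$R^*=t\operatorname{Tr}Y+t^2\big(J(Y+Y')-J(Y')\big)+O(t^3).$$
Since $R^*\ge tP-O(t^2)$, both $P-\operatorname{Tr}Y$ and $\operatorname{Tr}Y'$ are $O(t)$. Rescaling $Y$ to have trace $P$ gives the upper bound.

*Part 2.* If $Y\in\mathcal Y(0)$, then $tY$ is feasible by (4), and (5) gives the lower bound. If $tY$ is optimal, the EH constraint and (4) give
$$\operatorname{Tr}(MY)\le e-2(P-\operatorname{Tr}Y)+4t^2P .$$
Also, $R^*\ge te-O(t^2)$ gives $\operatorname{Tr}(MY)\ge e-O(t)$. Hence $P-\operatorname{Tr}Y=O(t)$, and rescaling $Y$ produces a point of $\mathcal Y(O(t))$. Substituting $\operatorname{Tr}(MY)\le e+O(t^2)$ into (5) gives the upper bound. ∎

## Appendix C: The Proof of Lemma 4.2

Here $O(\cdot)$ hides factors $d^{O(1)}$.

*In the first step*, we construct $C$ and $G$. Put $\gamma=1/(4d)$ and $x_k=k/(2d)$ for $1\le k\le d$, so that $\sum_kx_k=P$. Split $\mathbb C^N$ into $d$ blocks $\mathbb C\oplus\mathbb C^n$. Arrange the indices $1,\dots,d$ on a cycle, and assign each $Q_l$ to its own chord. There are $d(d-3)/2$ chords, so this is possible.

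Define a Hermitian block matrix $\Gamma$ by $\Gamma_{kk}=I$ and, for $j<k$,
$$2d\,\Gamma_{jk}=\begin{cases}\operatorname{diag}(-\gamma,I_n)&\text{if }jk\text{ is an edge of the cycle},\\ \operatorname{diag}(0,Q_l)&\text{if }jk\text{ is the chord of }Q_l,\\ 0&\text{otherwise.}\end{cases}$$
Then $\|\Gamma-I\|\le1/2$. Put $S=\Gamma^{1/2}$, which can be approximated to any precision in polynomial time, and define
$$T=S\Big(\bigoplus_kx_k^{-1}I_{n+1}\Big)S^{-1},\qquad \Pi=S^{-1}\Big(\bigoplus_kx_k^{-1}\operatorname{diag}(1,0_{n\times n})\Big)S^{-1},$$
$$C=T^HT,\qquad G=T+T^H+\lambda^4\Pi,\qquad J_0=d+\frac{\lambda^4d}{1+\gamma}.$$
The smallest singular value of $T$ is at least $2/\sqrt3$, so $C\succeq I$.

Any $Y\succeq0$ of rank at most $d$ can be written as $\sum_{i=1}^dy_iu_iu_i^H$ with orthonormal $u_i$ and $y_i\ge0$. Expanding the squares gives
$$J(Y)=d-\sum_i|(I-y_iT)u_i|^2+\lambda^4\sum_iy_i\,u_i^H\Pi u_i. \tag{6}$$

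*In the second step*, we prove Part 1. Let $c_k$ equal $(1,\sqrt\gamma\,w)/\sqrt{1+\gamma}$ in block $k$ and zero elsewhere. The definition of $\Gamma$ shows that the vectors $u_k=Sc_k$ are orthonormal. With $y_k=x_k$, we have $\operatorname{Tr}Y=P$, and (6) gives $J(Y)=J_0$.

*In the third step*, we start Part 2 by showing that a near-optimal $Y$ uses each block once. Suppose $\operatorname{Tr}Y=P$ and $J(Y)\ge J_0-\lambda^6$. By (6),
$$\sum_i|(I-y_iT)u_i|^2=O(\lambda^4),\qquad \sum_iy_i\,u_i^H\Pi u_i\ge\frac d{1+\gamma}-\lambda^2. \tag{7}$$

Write $u_i=Sc_i$, let $c_{i,k}$ be the blocks of $c_i$, and let $x_{k(i)}$ be a level nearest to $y_i$. The first relation in (7) gives
$$\sum_k(1-y_i/x_k)^2|c_{i,k}|^2=O(\lambda^4).$$
For $k\ne k(i)$, we have $|1-y_i/x_k|\ge1/(2d)$, so $|c_{i,k}|=O(\lambda^2)$. It follows that $|c_{i,k(i)}|=1+O(\lambda^2)$ and $y_i=x_{k(i)}+O(\lambda^2)$.

Normalize $c_{i,k(i)}$ to a unit vector $z_i=(a_i,w_i)$, choosing the phase so that $a_i\ge0$. Orthogonality of the $u_i$ and the second relation in (7) give
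$$z_i^H\Gamma_{k(i)k(j)}z_j=O(\lambda^2)\quad(i\ne j),\qquad \sum_ia_i^2\ge\frac d{1+\gamma}-O(\lambda^2). \tag{8}$$
Hence $\sum_i(1-a_i^2)\le1/4+O(\lambda^2)\le1/3$. Thus $a_i^2\ge2/3$ and $|w_i|^2\le1/3$ for every $i$.

If $k(i)=k(j)$ with $i\neq j$, then $|z_i^Hz_j|\ge1/3$, contradicting (8). We may therefore relabel so that $k(i)=i$.

*In the last step*, we show that the $w_k$ nearly coincide. On each edge $jk$ of the cycle, (8) gives $w_j^Hw_k=\gamma a_ja_k+O(\lambda^2)$. Summing over the edges,
$$\sum_{jk}\big(|w_j-w_k|^2-\gamma(a_j-a_k)^2\big)=2\Big(d-(1+\gamma)\sum_ka_k^2\Big)+O(\lambda^2)\le O(\lambda^2).$$
Since $|w_k|\le a_k$, we also have
$$|a_j-a_k|=\frac{\big||w_j|^2-|w_k|^2\big|}{a_j+a_k}\le|w_j-w_k| .$$
Therefore $w_k=w_1+O(\lambda)$ for every $k$, and $|w_1|^2=\gamma a_1a_2+O(\lambda)\ge\gamma/2$.

On the chords, (8) now gives $w_1^HQ_lw_1=O(\lambda)$. The unit vector $w=w_1/|w_1|$ proves Part 2 when $c_1$ is large enough. ∎

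## Appendix D: The Proof of Proposition 4.1

Consider the following *list problem*. We are given $k$ lists of $\ell$ vectors $v_{bi}\in\mathbb Z^q$, with entries at most $K\ge1$ in absolute value. We must decide whether one vector can be chosen from each list so that the sum is zero.

*In the first step*, we encode this problem by $m=3k+q$ quadratic equations in $w=(z_0,(z_{bi}),(s_b))\in\mathbb C^n$, where $n=1+k\ell+k$:
$$\sum_i|z_{bi}|^2=|z_0|^2,\qquad \sum_ii\,|z_{bi}|^2=\bar z_0s_b,\qquad \sum_ii^2|z_{bi}|^2=|s_b|^2\qquad(1\le b\le k),$$
$$\sum_{b,i}|z_{bi}|^2v_{bi}=0 .$$
A valid choice $(i_b)$ gives a nonzero solution: take $z_0=z_{bi_b}=1$, $s_b=i_b$, and all other entries zero.

Conversely, let a unit vector $w$ satisfy every equation with error at most $\delta'$, where $\delta'$ is a sufficiently small inverse polynomial in $k,\ell,K$. The first and third families give $1\le3k\ell^2(|z_0|^2+\delta')$, so $|z_0|^2\ge1/(4k\ell^2)$. Divide $w$ by $z_0$. The errors are now at most $\delta''=4k\ell^2\delta'$, and $|s_b|\le2\ell$. The three families together give
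$$\sum_i|z_{bi}|^2\,|i-s_b|^2\le\delta''(1+|s_b|)^2 .$$
So all but $O(\ell^2\delta'')$ of the mass $\sum_i|z_{bi}|^2=1+O(\delta'')$ lies on an index $i_b$ nearest to $s_b$. The integer vector $\sum_bv_{bi_b}$ then has entries $O(kK\ell^2\delta'')$, and hence is zero.

Scale the forms to have norm at most $1$. The two cases of the list problem now fall under the two parts of Lemma 4.2, with $\delta=1/\operatorname{poly}(k,\ell,K)$.

*In the second step*, take $\lambda=\delta d^{-c_1}$ and apply Lemma 4.1(1) with $t=\lambda^6N^{-c_2}$, for a large constant $c_2$. Then $F=I+O(t)\succ0$ and $R^*>0$. Accuracy $\varepsilon=t^2\lambda^6/4$ decides the list problem. The number $1/\varepsilon$ and all numerators and denominators are at most $\operatorname{poly}(N,K)$.

*In the last step*, we reduce from 1-in-3 SAT with $\nu$ variables and clauses in total. This problem is NP-hard by a linear-size reduction from 3-SAT [19]. By the sparsification lemma [18], ETH therefore excludes time $O(2^{s\nu})$ for some $s>0$.

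Split the variables into $k$ groups, as in the $k$-SUM lower bound of [20]. For each assignment to a group, list the vector that counts its true literals in each clause. Subtract $\mathbf 1$ from the vectors of the first list. The formula is satisfiable exactly when the list problem has a solution.

For Part 1, use one variable per group. Then $\ell=2$, $K\le3$ and $m=O(\nu)$. We may take $d=O(\sqrt\nu)$, so all parameters are polynomial in $\nu$.

For Part 2, fix $d$ and take the largest $k$ with $3k+1\le d(d-3)/2$. Thus $k=\Theta(d^2)$, and we may take $\ell=2^{\lceil\nu/k\rceil}$. Encode each vector as a single base-4 integer. A clause has at most three true literals, so adding the counts produces no carries. This gives $q=1$ and $K\le4^\nu$.

For large $\nu$, the construction time and $L+\log(1/\varepsilon)$ are both $2^{O(\nu/d^2)}$, with an absolute constant in the exponent. An algorithm with exponent $cd^2$ would decide the formula in time $2^{O((c+d^{-2})\nu)}$. This contradicts ETH for small $c$ and large $d$. ∎

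## Appendix E: The Proof of Proposition 4.2

Take a graph on $\{1,\dots,n\}$ with adjacency matrix $\mathcal A$ and independence number $\alpha$. Computing $\alpha$ is NP-hard, and we may assume that vertex $1$ is isolated. Define
$$c=\frac1{2n},\qquad\theta=\frac1{9n^2},\qquad\Theta=\operatorname{diag}(1,\theta,\dots,\theta^{n-1}),\qquad g=\Theta\mathbf 1,$$
$$\Gamma=I-c(I+\mathcal A),\qquad W=(\Theta\Gamma\Theta)^{-1}.$$
Then $\frac12I\preceq\Gamma\preceq\frac32I$ and $W\succeq\frac23I$.

Below, $K$ denotes a positive quantity at most $\theta^{-O(n)}$, which may change from line to line. The notation $O(\cdot)$ hides such factors. We use a small parameter $\omega=\theta^{c_3n}$, where $c_3$ is a sufficiently large absolute integer constant.

### 1) A quadratic function that encodes $\alpha$

For $X\succeq0$, put
$$\Psi(X)=2c\operatorname{Tr}(\Theta^2X)-\operatorname{Tr}(\Theta^4X^2)+g^HXW^{-1}Xg .$$
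We claim that
$$\Psi(X)\le c(\alpha+\tfrac17)\quad\text{for all }X\succeq0, \tag{9}$$
$$\Psi(X_0)\ge c(\alpha-\tfrac17)\quad\text{for some }X_0\succeq0\text{ with }\operatorname{Tr}(\Theta^4X_0)=1. \tag{10}$$

Write $\xi=\Theta X\Theta$. Let $z\ge0$ be its diagonal, and put $o=\xi\mathbf 1-z$. Then
$$\operatorname{Tr}(\Theta^4X^2)=\sum_{a,b}\theta^{2(a-b)}|\xi_{ab}|^2\ge|z|^2+\frac{|o|^2}{2n\theta^2},$$
$$g^HXW^{-1}Xg=(z+o)^H\Gamma(z+o)\le z^T\Gamma z+\frac{c|z|^2}{8n}+\Big(36n^2+\frac32\Big)|o|^2 .$$
Since $1/(2n\theta^2)=81n^3/2$, the terms in $o$ have a nonpositive sum. Using also $|z|^2\le z^T(I+\mathcal A)z$, we obtain
$$\Psi(X)\le c\Big(2\,\mathbf 1^Tz-\big(1-\tfrac1{8n}\big)z^T(I+\mathcal A)z\Big).$$
The Motzkin–Straus theorem [21] states that $z^T(I+\mathcal A)z\ge(\mathbf 1^Tz)^2/\alpha$ for $z\ge0$. Hence $\Psi(X)\le c\alpha/(1-\frac1{8n})$, which implies (9).

For (10), take a maximum independent set $\mathcal I$, which contains vertex $1$. Let $z$ be its indicator vector, except that $z_1=1-\eta$, where
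$$\eta=\sum_{a\in\mathcal I\setminus\{1\}}\theta^{2(a-1)}\le2\theta^2 .$$
Then $X_0=\Theta^{-1}\operatorname{diag}(z)\Theta^{-1}$ satisfies $\operatorname{Tr}(\Theta^4X_0)=1$ and $\Psi(X_0)=c(\alpha-\eta^2)$.

### 2) The instance

Put
$$\phi=\omega^4,\qquad p=\omega^{-6},\qquad\sigma=\phi p=\omega^{-2},\qquad h=g/\sqrt p .$$
Use blocks of sizes $1,n,n,1$, and define
$$M=\begin{bmatrix}-\phi&h^H&0&0\\ h&\Theta^4/2&0&0\\ 0&0&p^{-2}I&0\\ 0&0&0&3\phi\end{bmatrix},\qquad G=\begin{bmatrix}-2\sigma&ph^H&0&0\\ ph&W+2c\Theta^2-\sigma I&\sigma I&0\\ 0&\sigma I&-W-\sigma I&0\\ 0&0&0&6\sigma\end{bmatrix}.$$
Take $C=I$, $P=2p$ and $e=2\sigma+\frac12$. Then $\|M\|\le1$ and $J(Y)=\operatorname{Tr}(GY)-\operatorname{Tr}(MY^2)$. By interlacing, $M$ has one eigenvalue at most $-\phi$, and all its other eigenvalues are at least $p^{-2}$.

A Schur complement shows that $M+3\phi I\succeq0$. Consequently, deleting the off-diagonal entries in the last row and column of $Y$ cannot decrease $J$. It also preserves membership in $\mathcal Y(\iota)$. We may thus assume
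$$Y=\begin{bmatrix}x&y^H\\ y&U\end{bmatrix}\oplus[\,p+\delta\,],\qquad y=\begin{bmatrix}y_1\\y_2\end{bmatrix},\qquad U=\begin{bmatrix}U_{11}&U_{12}\\U_{21}&U_{22}\end{bmatrix}.$$
Positive semidefiniteness lets us write $y=\sqrt x\,w$ and $U=U'+ww^H$ with $U'\succeq0$. Introduce
$$D=\operatorname{diag}(\Theta^4/2,\,p^{-2}I),\qquad \tau(U)=\operatorname{Tr}(U_{11}+U_{22}-U_{12}-U_{21}),$$
$$u=p-x,\quad s=\operatorname{Tr}U,\quad s_1=\operatorname{Tr}U_{11},\quad\beta=\operatorname{Tr}(DU),\quad q=\phi x\,\tau(U')\ge0 .$$
The conditions defining $\mathcal Y(\iota)$ become
$$u=s+\delta,\qquad\big|\beta+\phi s+4\phi\delta+2\operatorname{Re}h^Hy_1-\tfrac12\big|\le\iota. \tag{11}$$

Multiplying out the blocks gives
$$\begin{aligned}J-2\phi p^2={}&\phi u^2-3\phi\delta^2+\phi|y|^2-\sigma\tau(U)+2\operatorname{Re}h^H\big(uy_1-(Uy)_1\big)\\&-y^HDy-\operatorname{Tr}(DU^2)+\operatorname{Tr}\big((W+2c\Theta^2)U_{11}\big)-\operatorname{Tr}(WU_{22}).\end{aligned}$$
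Now substitute $\sigma=\phi x+\phi u$, $u=s+\delta$ and $U=U'+ww^H$. This yields
$$\begin{aligned}J-2\phi p^2={}&\phi s\delta-2\phi\delta^2-q+\mathcal E-2\operatorname{Re}h^H(U'y)_1-y^HDy-\operatorname{Tr}(DU^2)\\&+\operatorname{Tr}\big((W+2c\Theta^2)U_{11}\big)-\operatorname{Tr}(WU_{22}),\end{aligned}\tag{12}$$
where
$$\mathcal E=2\phi\operatorname{Re}\big(u\operatorname{Tr}U_{12}+y_1^Hy_2\big)+2(u-|w|^2)\operatorname{Re}h^Hy_1 .$$

### 3) Lower bound on the optimum

Let all four blocks of $U'$ equal $X_0$, and take $w_1=0$ and $w_2=-W^{-1}X_0g$. Then $s=O(1)$ and $\beta=\frac12+O(p^{-2})$. Choose $\delta=O(1)$ and $u=s+\delta$ so that (11) holds with $\iota=0$. Both $x$ and $p+\delta$ are positive, so $Y\in\mathcal Y(0)$.

In (12), we have $q=0$ and $x/p=1+O(\omega)$. Therefore
$$\begin{aligned}J-2\phi p^2&=2c\operatorname{Tr}(\Theta^2X_0)-\operatorname{Tr}(\Theta^4X_0^2)-2\operatorname{Re}g^HX_0w_2-w_2^HWw_2+O(\omega)\\&=\Psi(X_0)+O(\omega).\end{aligned}\tag{13}$$

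### 4) Boundedness of good points

Let $Y\in\mathcal Y(\omega)$ satisfy $J\ge2\phi p^2$, and put
$$\Omega=s+|y_1|^2+q+\phi s^2+\phi\delta^2+s_1s .$$
We show that $\Omega=O(1)$. We will use
$$x\le2p,\qquad |w|^2\le s,\qquad |y|^2\le xs,\qquad \phi u^2\le2\Omega,\qquad |\operatorname{Tr}U_{12}|\le\sqrt{s_1s}.$$
Since $\phi\sqrt p=\omega$ and $|h|=O(\omega\sqrt\phi)$, these inequalities give
$$|\mathcal E|+s\,|h^Hy_1|=O(\omega\Omega). \tag{14}$$
Multiplying the second relation in (11) by $s/4$ then gives
$$\phi s\delta=\frac s8-\frac{\beta s}4-\frac{\phi s^2}4+O(\omega\Omega).$$

Since $U'\succeq0$, we have $\operatorname{Tr}U'\le3s_1+2\tau(U')$ and $|(U'y)_1|^2\le s_1\operatorname{Tr}(U')\,|y|^2$. Hence
$$|h^H(U'y)_1|\le Ks_1\sqrt s+K\sqrt{q\,s_1s/\sigma}\le Ks_1\sqrt s+O(\omega\Omega).$$
Moreover, $y^HDy\ge|y_1|^2/K$ and $\operatorname{Tr}(DU^2)\ge0$. The last line of (12) is at most $Ks_1-\frac23s$. Substituting these estimates into (12) gives
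$$0\le\frac s8-\frac{2s}3-\frac{\beta s}4-\frac{\phi s^2}4-2\phi\delta^2-q-\frac{|y_1|^2}K+Ks_1+Ks_1\sqrt s+O(\omega\Omega).$$

Now use $\beta\ge s_1/K$ and $Ks_1+Ks_1\sqrt s\le s/4+O(1+s_1^2)$. Since $\frac18+\frac14<\frac23$, we obtain
$$\Omega=O(1+s_1^2+\omega\Omega).$$
Finally, (11) gives
$$s_1=O(\beta)=O(1+\omega^3|y_1|+\phi|\delta|),$$
so $s_1^2=O(1+\omega\Omega)$. For $c_3$ large enough, it follows that $\Omega=O(1)$.

### 5) Upper bound on the optimum

For the same $Y$, the bound on $\Omega$ gives
$$\delta,u=O(\omega^{-2}),\qquad x/p=1+O(\omega^4),\qquad w_1=O(\omega^3),\qquad\tau(U')=O(\omega^2).$$
Factor $U'$ as a Gram matrix. Then $\tau(U')$ is the squared Frobenius distance between the two block rows of the factor. All four blocks of $U'$ therefore equal $X+O(\omega)$, where $X=U'_{11}\succeq0$. Consequently,
$$U_{11}=X+O(\omega),\qquad U_{12}=X+O(\omega),\qquad U_{22}=X+w_2w_2^H+O(\omega),$$
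$$\operatorname{Tr}(DU^2)\ge\tfrac12\operatorname{Tr}\big(\Theta^4(U_{11}^2+U_{12}U_{21})\big)=\operatorname{Tr}(\Theta^4X^2)+O(\omega).$$

In (12), the terms $\phi s\delta$ and $\mathcal E$ are $O(\omega)$. Drop the nonpositive terms $-2\phi\delta^2$, $-q$ and $-y^HDy$. Maximizing over $w_2$ then gives
$$\begin{aligned}J-2\phi p^2&\le2c\operatorname{Tr}(\Theta^2X)-\operatorname{Tr}(\Theta^4X^2)-2\operatorname{Re}g^HXw_2-w_2^HWw_2+O(\omega)\\&\le\Psi(X)+O(\omega).\end{aligned}\tag{15}$$

### 6) Completion of the reduction

Apply Lemma 4.1(2) with $t=\omega^{c_4}$, where $c_4$ is a large constant. Then $\iota\le\omega$, and $F$ is close enough to $M$ to have the same inertia. By (9), (10), (13) and (15),
$$\Big|\frac{R^*-te}{t^2}-2\phi p^2-c\alpha\Big|\le\frac c7+O(\omega)\le\frac c4 .$$
Thus $R^*>0$, and knowing $R^*$ to accuracy $\varepsilon=ct^2/8$ determines the integer $\alpha$. The instance has $N=2n+2$, and all its numbers have $\operatorname{poly}(n)$ bits. ∎

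## References

[1] Q. Shi, W. Xu, J. Wu, E. Song, and Y. Wang, "Secure beamforming for MIMO broadcasting with wireless information and power transfer," *IEEE Trans. Wireless Commun.*, vol. 14, 2015 (arXiv, March 2014).

[2] A. Khisti and G. W. Wornell, "Secure transmission with multiple antennas, Part II: The MIMOME wiretap channel," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[3] F. Oggier and B. Hassibi, "The secrecy capacity of the MIMO wiretap channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[4] S. Loyka and C. D. Charalambous, "An algorithm for global maximization of secrecy rates in Gaussian MIMO wiretap channels," *IEEE Trans. Commun.*, vol. 63, 2015.

[5] A. Mukherjee, V. Kumar, E. Jorswieck, B. Ottersten, and L.-N. Tran, "On the optimality of the stationary solution of secrecy rate maximization for MIMO wiretap channel," arXiv:2105.11415.

[6] L. Dong, S. Loyka, and Y. Li, "Algorithms for globally-optimal secure signaling over Gaussian MIMO wiretap channels under interference constraints," arXiv:2007.13187.

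[7] A. Mukherjee, B. Ottersten, and L.-N. Tran, "On the secrecy capacity of MIMO wiretap channels: Convex reformulation and efficient numerical methods," arXiv:2012.05667.

[8] K. Banawan and S. Ulukus, "MIMO wiretap channel under receiver side power constraints with applications to wireless power transfer and cognitive radio," arXiv:1607.01383.

[9] L. Liu, R. Zhang, and K.-C. Chua, "Secrecy wireless information and power transfer with MISO beamforming," arXiv:1307.6110.

[10] M. Razaviyayn, M. Hong, and Z.-Q. Luo, "Linear transceiver design for a MIMO interfering broadcast channel achieving max-min fairness," arXiv:1208.6357.

[11] Z. Lai, L.-H. Lim, and T. Tang, "Stiefel optimization is NP-hard," arXiv:2507.02839.

[12] T. Tang, Y. Khoo, Z. Lai, and L.-H. Lim, "Quadratic programming on the Stiefel, Grassmann, and flag manifolds in polynomial time," arXiv:2611.37748.

[13] P. M. Pardalos and S. A. Vavasis, "Quadratic programming with one negative eigenvalue is NP-hard," *J. Global Optim.*, vol. 1, 1991.

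[14] S. Loyka and C. D. Charalambous, "Optimal signaling for secure communications over Gaussian MIMO wiretap channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[15] G. Pataki, "On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues," *Math. Oper. Res.*, vol. 23, 1998.

[16] A. Barvinok, "Feasibility testing for systems of real quadratic equations," *Discrete Comput. Geom.*, vol. 10, 1993.

[17] D. Grigoriev and D. V. Pasechnik, "Polynomial-time computing over quadratic maps I: Sampling in real algebraic sets," *Comput. Complexity*, vol. 14, 2005.

[18] R. Impagliazzo, R. Paturi, and F. Zane, "Which problems have strongly exponential complexity?" *J. Comput. Syst. Sci.*, vol. 63, 2001.

[19] T. J. Schaefer, "The complexity of satisfiability problems," in *Proc. STOC*, 1978.

[20] M. Pătraşcu and R. Williams, "On the possibility of faster SAT algorithms," in *Proc. SODA*, 2010.

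[21] T. S. Motzkin and E. G. Straus, "Maxima for graphs and a new proof of a theorem of Turán," *Canad. J. Math.*, vol. 17, 1965.
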